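\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array,enumitem,parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rhat}{\widehat{R}}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1\textwidth}}

\title{The Price of Order by Counting Large Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logarithmic method keeps a growing ordered set in immutable components
that are merged from time to time.  Wang, Lu, and Chen recently determined,
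for strongly materialized merge stacks over abstract keys, the least possible
product of the total write cost of $n$ insertions and the worst read cost of
a query:
\begin{itemize}[leftmargin=1.6em,itemsep=1pt,topsep=2pt]
  \item $\Theta(n\log^2 n)$ for membership and other locally certifiable queries;
  \item $\Theta(n\log^3 n)$ for order and range queries;
  \item $\Theta(n^2)$ for select.
\end{itemize}
We give a short, elementary proof of the whole classification, including
bounded-error query evaluation.  All three lower bounds come from one counting
lemma, which ignores the components below a size threshold and shows that the
others drive a lexicographic counter.  The lemma replaces the entropy analysis
of merge forests in the original proof, and a single decision-tree argument
handles all the order and range queries.
\end{abstract}

\section{Introduction}\label{sec:intro}

The logarithmic method of Bentley and Saxe~\cite{BS80} makes a static search
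structure dynamic by spreading the data over several static components and
merging them as insertions arrive.  The same design underlies the
LSM-tree~\cite{OCGO96}.  Frequent merging costs writes, while infrequent
merging leaves many components for a query to read.

The tradeoff between writes and the \emph{number} of components is
classical~\cite{BS80,Meh81}.  Wang, Lu, and Chen~\cite{WLC26} showed that the
tradeoff between writes and actual \emph{reads} depends on the query.  Their
hardest case is that of order queries, for which a component of size $m$ costs
about $\log(m+1)$ reads.  To bound the sum of these costs they develop a
size-diversity law, using entropy identities on the merge forest, a
maximum-entropy estimate at each node, and a convexity argument.

\noindent\textbf{Question.}
Does the classification require an analysis of the distribution of component
sizes, or is it enough to count components?

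Counting is enough, provided that only large components are counted.  Consider
the binary schedule when its live sizes are $1,2,4,\dots,n/2$.  About half of
these exceed $\sqrt n$, and each of those costs an order query
$\Theta(\log n)$ reads.  They already account for the read cost
$\Theta(\log^2 n)$, and the differences among their sizes play no role.  The
remaining components hold only $O(\sqrt n)$ keys.  In general, small
components act as a buffer, and a buffer of $n^{3/4}$ keys changes the
classical $\log^2 n$ tradeoff by only a constant factor.

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{WLC26}.  Write $E$ for the
total write cost of $n$ insertions and $\Rhat_Q$ for the worst expected read
cost of a query of type $Q$.  Section~\ref{sec:model} has the definitions.

\begin{theorem}[Main Classification {\cite[Theorem 1.1]{WLC26}}]\label{thm:main}
Over all strongly materialized merge-stack algorithms on abstract keys, with
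an oblivious schedule and a bounded-error randomized evaluator,
\[
  \min E\Rhat_Q=
  \begin{cases}
    \Theta(n\log^2 n) & \text{for locally certifiable }Q,\\
    \Theta(n\log^3 n) & \text{for target-key order and exact range queries},\\
    \Theta(n^2)       & \text{for select}.
  \end{cases}
\]
Membership, point-emptiness, and global minimum and maximum fall under the
first case.  Predecessor, successor, rank, range-count, unit-weight range-sum,
range-minimum, range-maximum, and bounded-interval emptiness fall under the
second.
\end{theorem}

The lower bounds are proved from first principles.  The only outside result
used is static perfect hashing, in one upper bound.  The table shows what
replaces each part of the original argument.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}L{0.17}L{0.48}L{0.27}@{}}
\toprule
task & in \cite{WLC26} & here\\
\midrule
merge histories
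 & a tree recurrence for membership (3.4); four identities, a local prefix
   bound, the size-diversity law, and a calculus lemma for order (4.4--4.7);
   a rebuilding argument for select (5.3)
 & one lexicographic counter (Lemma~\ref{lem:count})\\
order reads
 & a gap lemma, an anchor construction, and two direct-sum lemmas
   (4.2, 4.3, 4.9, 4.10)
 & one key to be found in each component (Lemma~\ref{lem:search})\\
select reads
 & a mutual-information bound and Fano's inequality (5.1, 5.2)
 & a count of transcripts (Lemma~\ref{lem:cut})\\
\bottomrule
\end{tabular}
\end{center}

The size-diversity law also bounds a time average, with explicit constants.
Theorem~\ref{thm:main} does not need that refinement, and we do not reprove it.

\subsection{Overview}

Let $D$ be the average number of times a sample is written, so that
$E=\Theta(nD)$.  Fix a threshold $s$ and call a component large if its size
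exceeds $s$.  Suppose that at most $k$ large components are ever live
together, and that the small ones never hold more than $B$ samples in total.
The counting lemma says that
\[
  \frac{n}{2(B+1)}\ \le\ \binom{\lfloor 2D\rfloor+k}{k}\ \le\ e^{\sqrt{8Dk}}.
\]
For each query family, a read bound at a fixed time controls $k$ and $B$, and
substitution finishes the proof.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lllll@{}}
\toprule
family & $s$ & $k$ & $B$ & bound on $D\Rhat$\\
\midrule
local certificates & $0$ & $O(\Rhat)$ & $0$ & $\Omega(\log^2 n)$\\
order and range & $\sqrt n$ & $O(\Rhat/\log n)$ & $O(\Rhat\sqrt n)$ & $\Omega(\log^3 n)$\\
select & $\Theta(\Rhat)$ & $\le1$ & $O(\Rhat)$ & $\Omega(n)$\\
\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:model} gives the model and the upper bounds.
Section~\ref{sec:membership} proves the counting lemma and the first row.
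Sections~\ref{sec:order} and~\ref{sec:select} prove the other two rows.

\subsection{Related Works}

\paragraph{The Original Classification.}
The model, the theorem, and the plan of combining a read bound at one time
with a bound on merge histories are due to~\cite{WLC26}.  We keep their
coupling argument for membership, their observation that cheap select forces
one dominant component, and the standard upper bounds.  Our hard inputs for
order and select are simplified versions of theirs.  In particular, we use
their empty-interval construction for all the order and range queries.  What
this paper adds is the threshold lemma, its proof by a counter, and the
shorter analysis of those inputs.

\paragraph{Static-to-Dynamic Transformations.}
Binomial coefficients have governed merge tradeoffs since the binomial
transforms and lower bounds of Bentley and Saxe~\cite{BS80}.
Mehlhorn~\cite{Meh81} and Mathieu, Rajaraman, Young, and
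Yousefi~\cite{MRYY24} treat more general merges, and Yi~\cite{Yi09} proves
related bounds for a ball-shuffling game.  Suffix merging is also the prefix
bucketing game of Dietz, Seiferas, and Zhang~\cite{DSZ04}, which Babka et
al.~\cite{BBCKS12} analyze by a binomial count of tree nodes.  The case $s=0$
of our lemma is this known tradeoff.  It appears, with the same use of
Markov's inequality, in \cite[Lemma 3.4]{WLC26}, where the count is credited
to~\cite{BKS12}.

\paragraph{One-Way Communication.}
The hard input for select is an instance of the indexing problem of one-way
communication complexity (see~\cite{KNR99}) over a large alphabet.  We use the
standard counting proof for that problem and include it in full.

\section{Preliminaries}\label{sec:model}

This section recalls the model of~\cite{WLC26}.  Throughout, $n$ is
sufficiently large and $\log$ has base $2$.

\subsection{Merge Histories and Costs}

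The input is a sequence of $n$ \emph{samples}, which are key-value pairs with
distinct keys.  The samples inserted so far are partitioned into a stack of
immutable \emph{live components} $C_1,\dots,C_W$, listed from oldest to
youngest.  Step $t$ removes a possibly empty suffix of the stack and
\emph{builds} one new top component from the removed samples and the $t$-th
sample.  Each component is stored as a string of \emph{tokens}.

A query is answered by a randomized \emph{evaluator}, whose head moves forward
through the tokens of $C_1,\dots,C_W$.  Reading a token costs one unit.
Forward skips, computation, and working memory are free.  On every input, at
every time, and for every query, the answer must be correct with probability
at least $2/3$.

The \emph{write cost} $E$ is the total length of all components built.  The
\emph{read cost} $\Rhat=\Rhat_Q$ is the maximum, over inputs, times, and
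queries of type $Q$, of the expected number of reads.  Charging separately for
each new singleton would change $E$ by at most a constant factor.

\subsection{Keys and Materialization}

An \emph{abstract key} has a label, which can be hashed and tested for
equality, and a position in a total order, about which the label says nothing.
A read returns $O(\log n)$ bits, including the \emph{handle} of at most one
stored key.  The evaluator sees the labels of the handles it has read or
received in the query, and these are the only keys it can compare.  To output
a key it must determine its label, which it may decode in any way from what it
has read.  Labels and values come from universes of polynomial size.  As in
the hard instances of~\cite{WLC26}, this size is at least $n^{1+\varepsilon}$
for a constant $\varepsilon>0$.

\begin{definition}[Strong Materialization]\label{def:strong}
An algorithm with the updates above is \emph{strongly materialized} if it has
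the following properties.
\begin{itemize}[leftmargin=1.6em,itemsep=1pt,topsep=2pt]
  \item \emph{Oblivious schedule}: the suffix merged at each step is
    independent of the data and of all coins.
  \item \emph{Exact layout}: a component of $m$ samples has a fixed, public
    length $\ell(m)=\Theta(m)$.
  \item \emph{Local encoding}: a component holds handles of its own keys only.
    Its tokens are determined by the labels, values, insertion order, and
    relative key order of its own samples.
  \item \emph{No external state}: the evaluator starts with no information
    about the data, and its coins are independent of the data.
\end{itemize}
\end{definition}

The live sizes at each time are therefore fixed in advance.  The evaluator may
know them, and a lower bound may fill the live components with any samples it
likes.  A sample is \emph{written} once for each component that ever contains
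it.  If $D\ge1$ is the average number of writes per sample, exact layout gives
\begin{equation}\label{eq:write}
  E=\Theta(nD).
\end{equation}

\subsection{Query Families}

A query type is \emph{locally certifiable} if it meets two conditions.
\begin{enumerate}[label=(\alph*),leftmargin=2em,itemsep=1pt,topsep=2pt]
  \item With a suitable local encoding of linear size, $O(1)$ forward reads in
    each component determine the answer.
  \item Every component can matter: for any live sizes, there are an input and
    a query such that, for each $i$, some change confined to the samples of
    $C_i$ changes the answer.
\end{enumerate}
Condition (b) spells out the nondegeneracy hypothesis of
\cite[Theorem 4.11]{WLC26}, which excludes queries such as the total count.
Membership and point-emptiness satisfy it: query an absent key, and substitute
that key into $C_i$.  For the global minimum or maximum, substitute a new
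extreme sample.  Condition (a) is checked in Proposition~\ref{prop:upper}.

The \emph{order queries} name a key $b$.  Predecessor returns the value of the
largest stored key that is at most $b$, successor is symmetric, and rank
counts the stored keys that are at most $b$.  The \emph{range queries} name an
interval $[a,b]$ and ask for the count, unit-weight sum, minimum, maximum, or
emptiness of the samples in it.  A query returns a fixed default when the
sample it asks for does not exist.  Finally, \emph{select} names an integer
$K$ and returns the $K$-th smallest stored key.

\subsection{Baseline Upper Bounds}

\begin{proposition}[Upper Bounds]\label{prop:upper}
The three products in Theorem~\ref{thm:main} are attained with deterministic
evaluators.
\end{proposition}

\begin{proof}
For select, never merge and read everything.  Then $E=O(n)$ and $\Rhat=O(n)$.

For the other queries use the binary schedule~\cite{BS80}, whose live sizes at
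time $t$ are the powers of two in the binary expansion of $t$.  It keeps
$O(\log n)$ live components and writes each sample $O(\log n)$ times, so
$E=O(n\log n)$.  Give each encoding a size header and pad it to a fixed linear
length.

Condition (a) now gives $\Rhat=O(\log n)$ for locally certifiable queries.
The global extrema satisfy (a) by storing each component's extrema at its
front.  For membership and point-emptiness, use the dictionary of Fredman,
Koml\'os, and Szemer\'edi~\cite{FKS84}, which stores $m$ word-size labels in
$O(m)$ words and needs $O(1)$ probes in the worst case.  A lookup reads the
primary hash function, a bucket descriptor, and a cell of a secondary table.
Storing these three parts in that order makes the probes move forward.

For order and range queries, store each component as a balanced search tree in
preorder, with subtree counts and extrema at the nodes.  Its contribution is
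determined by the nodes on at most two search paths and their children.  A
depth-first search visits these $O(\log n)$ nodes in storage order.  The
contributions combine by addition or comparison, so $\Rhat=O(\log^2 n)$.
\end{proof}

\section{Membership}\label{sec:membership}

We first prove the only fact about merge histories that the paper needs.
Membership is its simplest application.

\subsection{Counting Large Components}

\begin{lemma}[Threshold Counting]\label{lem:count}
Fix a schedule and a real $s\ge0$.  Call a component \emph{large} if it has
more than $s$ samples and \emph{small} otherwise.  Let $k$ be the maximum
number of large components live at one time, let $B$ be the maximum total size
of the small components live at one time, and put $d=\lfloor2D\rfloor$.  Then
\[
  \frac{n}{2(B+1)}\ \le\ \binom{d+k}{k}\ \le\ e^{\sqrt{8Dk}}.
\]
\end{lemma}

\begin{proof}
The samples of a component $C$ stay together forever.  Let $f(C)$ be the
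number of times they are rewritten after $C$ is built.  At each time form the
\emph{counter}
\[
  v=(v_0,\dots,v_{d-1}),\qquad
  v_j=\#\{\text{large live components }C\text{ with }f(C)=j\}.
\]
Its entries are nonnegative integers with sum at most $k$, so it has at most
$N=\binom{d+k}{k}$ possible values.

Consider the step that builds $C$.  Every component $C'$ removed in this step
has $f(C')=f(C)+1$, and is small if $C$ is small.  Hence $v$ does not change
if $C$ is small or $f(C)\ge d$.  Otherwise we call the step a \emph{tick}.  A
tick raises $v_{f(C)}$ by one and leaves all earlier entries alone, so $v$
strictly increases in lexicographic order.  There are therefore at most $N-1$
ticks.

By Markov's inequality, at least $n/2$ samples are written at most $d$ times.
At most $B$ of them end in a small component.  Each of the others enters its
first large component $C$ at some step, and that step is a tick, because the
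sample is written at least $1+f(C)$ times.  In one step at most $B+1$ samples
enter their first large component, namely the new sample and those taken from
small components.  Thus
\[
  n/2\ \le\ B+(B+1)(N-1)\ \le\ (B+1)N.
\]
For the second inequality, Vandermonde's identity gives
\[
  N=\sum_{j\ge0}\binom dj\binom kj
   \le\sum_{j\ge0}\frac{(dk)^j}{(j!)^2}
   \le\Bigl(\sum_{j\ge0}\frac{(\sqrt{dk})^{j}}{j!}\Bigr)^{2}
   =e^{2\sqrt{dk}}\le e^{\sqrt{8Dk}}.\qedhere
\]
\end{proof}

\subsection{The Membership Bound}

We use the following \emph{coupling observation} here and in the next two
sections.  Suppose that a query has different answers on two inputs, and run
the evaluator on both with the same coins.  With probability at least $1/3$
both runs are correct, and then they differ.  So if the runs can differ only
after some event occurs in the first run, that event has probability at least
$1/3$.

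\begin{theorem}[Local Certificates]\label{thm:membership}
Every algorithm for a locally certifiable query has
$E\Rhat=\Omega(n\log^2 n)$.
\end{theorem}

\begin{proof}
Fix a time and take the input and query of condition (b).  A change confined
to $C_i$ affects neither the other components' tokens nor their addresses, so
it cannot affect a run that reads nothing in $C_i$.  By coupling, each $C_i$
is read with probability at least $1/3$.  Hence $W\le3\Rhat$ at all times.

Apply Lemma~\ref{lem:count} with $s=0$, so that $B=0$ and $k\le3\Rhat$.  It
gives $24D\Rhat\ge\ln^2(n/2)$, and \eqref{eq:write} finishes the proof.
\end{proof}

\section{Order Queries}\label{sec:order}

An order or range query must do more than touch each component.  We show that
it must read one particular key there, and that finding this key takes a
binary search.

\subsection{Per-State Search Lower Bound}

\begin{lemma}[Pivot Search]\label{lem:search}
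For each order or range query, the live sizes $m_1,\dots,m_W$ at any time
satisfy
\[
  \sum_{i=1}^W\log(m_i+1)\ \le\ 36\,\Rhat .
\]
\end{lemma}

\begin{proof}
Successor is predecessor in the reversed order, so consider the other queries.
Take two keys $a<b$ that are not stored.  Ask for the predecessor or rank of
$b$, or ask the range query on $[a,b]$.

\emph{The inputs.}  Fix all labels, distinct non-default values, the insertion
order, and the internal order $x_{i,1}<\dots<x_{i,m_i}$ of each $C_i$.  By
local encoding this fixes every token, and only the interleaving of the
components remains free.  Choose $J_i\in\{1,\dots,m_i\}$ uniformly and
independently.  Put $x_{i,j}$ on the \emph{low side}, below $a$, if $j<J_i$,
and on the \emph{high side}, above $b$, otherwise.  Within each side, order
the keys lexicographically by $(i,j)$.  Call $x_{i,J_i}$ the \emph{pivot} of
$C_i$.

\emph{Each pivot must be read.}  Fix all the $J$'s and move the pivot of one
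component $C_i$ to a position between $a$ and $b$.  The answer changes: the
pivot becomes the predecessor of $b$, the rank of $b$ grows by one, and
$[a,b]$ is no longer empty.  The internal order of $C_i$ is preserved, so no
token changes, and the only comparisons affected are those involving the
pivot.  By coupling, the run on the original input reads the pivot's handle
with probability at least $1/3$.

\emph{A pivot is rarely read early.}  Now fix the coins and every $J_{i'}$
with $i'\ne i$, and let $J_i$ vary.  The outcome of a comparison is determined
by the identities and sides of the keys compared.  So the run depends on $J_i$
only through the sides of the handles read in $C_i$, which is at most one bit
per read.  Over all values of $J_i$ there are thus at most $2^{g-1}$
candidates for the $g$-th token read in $C_i$, and the first $h$ reads in
$C_i$ can reach at most $2^h-1$ different handles.  Different values of $J_i$
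have different pivots.  Hence these $h$ reads include the pivot with
probability at most $(2^h-1)/m_i$.

Take $h=\lfloor\log(1+m_i/6)\rfloor$, which makes this probability at most
$1/6$.  With probability at least $1/3-1/6=1/6$ over the input and the coins,
the pivot is read, but not among the first $h$ reads in $C_i$.  The expected
number of reads in $C_i$ is therefore at least
\[
  \frac{h+1}{6}\ \ge\ \frac16\log\Bigl(1+\frac{m_i}{6}\Bigr)
  \ \ge\ \frac1{36}\log(1+m_i),
\]
where the last step uses $(1+m_i/6)^6\ge1+m_i$.  The input distribution is the
same for every $i$, so these expectations add up to at most $\Rhat$.
\end{proof}

\subsection{The Order and Range Bound}

\begin{theorem}[Order and Range Queries]\label{thm:order}
Every algorithm for an order or range query has $E\Rhat=\Omega(n\log^3 n)$.
\end{theorem}

\begin{proof}
Since $E=\Omega(n)$, we may assume $\Rhat\le n^{1/4}$.  Take $s=\sqrt n$.
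Every component contributes at least $1$ to the sum in
Lemma~\ref{lem:search}, and every large component contributes at least
$\frac12\log n$.  Therefore
\[
  B\le36\Rhat\sqrt n\le36\,n^{3/4}
  \qquad\text{and}\qquad
  k\le\frac{72\,\Rhat}{\log n}.
\]
Lemma~\ref{lem:count} gives $\sqrt{8Dk}\ge\frac14\ln n-O(1)$.  Hence
$D\Rhat\ge Dk\log n/72=\Omega(\log^3 n)$, and \eqref{eq:write} finishes the
proof.
\end{proof}

\section{Select}\label{sec:select}

Select is the only case whose lower bound uses the direction of the scan.
The later components decide which of the earlier keys is the answer, so the
head must collect many of those keys before it moves on.

\subsection{The Cut Lower Bound}

\begin{lemma}[Unbalanced Cuts]\label{lem:cut}
There is a constant $c>0$ such that, in any algorithm for select, every
boundary between live components has at most $c\Rhat$ samples on one of its
two sides.
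\end{lemma}

\begin{proof}
Let the prefix before the boundary hold $P$ samples and the suffix after it
hold $U$, and put $r=\min\{P,U\}\ge1$.  Fix the values, the insertion order,
the order $x_1<\dots<x_P$ of the prefix keys, and the order of the suffix
keys.  Reserve a separate set of $q=\lfloor n^\varepsilon\rfloor$ labels for
each key.  Draw the labels $Z=(Z_1,\dots,Z_r)$ of $x_1,\dots,x_r$ uniformly
and independently from their sets, and fix all other labels.  For
$1\le j\le r$, the input $(Z,j)$ places the smallest $r-j$ suffix keys below
all prefix keys and the remaining suffix keys above them.  On this input, the
answer to select with $K=r$ is the key $x_j$, whose label is $Z_j$.

Run the evaluator on $(Z,1),\dots,(Z,r)$ with the same coins.  The runs agree
until the head leaves the prefix, so they read the same sequence $\pi$ of
prefix tokens.  For fixed coins, $\pi$ determines all $r$ outputs.  Indeed,
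the head cannot return, the suffix tokens are fixed, and every comparison is
determined by $j$ and the sets to which the two labels belong.

Over $Z$ and the coins, the expected length of $\pi$ is at most $\Rhat$ and
the expected number of wrong outputs is at most $r/3$.  By Markov's
inequality, with probability at least $1-\frac16-\frac23=\frac16$ we have
$|\pi|\le6\Rhat$ and at most $r/2$ wrong outputs.  Fix coins for which both
hold for at least $q^r/6$ vectors $Z$.

Each such $Z$ is determined by $\pi$, the set of wrong positions, and the true
labels at those positions.  A read returns $O(\log n)$ bits, so there are
$n^{O(\Rhat)}$ choices for $\pi$, and
\[
  q^r/6\ \le\ n^{O(\Rhat)}\cdot2^r\cdot q^{r/2}.
\]
Since $\log q=\Theta(\log n)$ and $r\ge1$, taking logarithms gives
$r=O(\Rhat)$.
\end{proof}

\subsection{The Quadratic Product Bound}

\begin{theorem}[Select]\label{thm:select}
Every algorithm for select has $E\Rhat=\Omega(n^2)$.
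\end{theorem}

\begin{proof}
Take $s=c\Rhat$.  At any time, some live component has at most half of the
samples before it and at most half after it.  By Lemma~\ref{lem:cut}, it has
at most $s$ samples before it and at most $s$ after it.  No other component
can be large, so $k\le1$ and $B\le3s$.  Lemma~\ref{lem:count} gives
\[
  n\ \le\ 2\,(3c\Rhat+1)(2D+1).
\]
We have $D\ge1$, and $\Rhat\ge1/3$ by coupling, since the answer depends on
the data.  Hence $D\Rhat=\Omega(n)$, and \eqref{eq:write} finishes the proof.
\end{proof}

Proposition~\ref{prop:upper} and Theorems~\ref{thm:membership},
\ref{thm:order}, and~\ref{thm:select} together prove Theorem~\ref{thm:main}.

\begin{remark}
No lower bound above uses the fact that the merged components form a suffix.
Theorem~\ref{thm:main} therefore remains true if each step may merge the new
sample with any set of live components and put the result anywhere in the scan
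order, as long as these choices are oblivious and the other conditions of
Definition~\ref{def:strong} hold.
\end{remark}

\end{document}
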